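# Bounds on the anomalous $HZ\gamma$ vertex arising from the process $pp\to ZH$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the two CP-even couplings of the $HZ\gamma$ vertex with published LHC data. For the coupling $a$, which acts only when the photon is virtual, the ATLAS $ZH$ rate above $p_T=600$ GeV gives $-0.0082<a<0.0044$ at 95% C.L. This interval is about half as wide as the one implied by the best CMS limit. We also find $|a|<0.0091$ for a completely arbitrary $HZZ$ vertex. For the on-shell coupling, the latest $H\to Z\gamma$ rates leave two solutions of opposite sign. If the anomaly comes from the operators $O_W$ and $O_B$, our bound removes the wrong-sign solution and leaves $-0.0029<\delta h_2<0.0025$, six times stronger than the bound from the decay alone. The $ZH$ limits are obtained analytically at leading order, under three stated assumptions about the Standard Model signal.

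## I. INTRODUCTION

The $HZ\gamma$ vertex of the Standard Model (SM) is generated by $W$ and top quark loops, so heavy charged particles can change it appreciably. Its CP-even part contains two couplings at lowest order in the momenta [1]. One of them, $h_2$, governs the decay $H\to Z\gamma$. The other, which we call $a$, multiplies the virtuality of the photon.

Gutiérrez-Rodríguez, Montaño and Pérez [2] used LEP data on $e^+e^-\to\tau^+\tau^-\gamma$ to quote $|h_1|<0.047$ and $|h_2|<0.081$ for $M_H=130$ GeV. The best direct limits now come from the LHC. The $H\to Z\gamma$ signal strength is $1.3^{+0.6}_{-0.5}$ in ATLAS [3] and $1.10^{+0.52}_{-0.61}$ in CMS [4]. A rate cannot fix the sign of $h_2$, and proposals to determine it rely on future $e^+e^-$ colliders [5]. CMS has also bounded $a$, under the name $f_{\Lambda1}^{Z\gamma}$, with all other anomalous couplings set to zero [6]. Couplings to virtual photons are studied in Ref. [7].

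It is well known that interactions of this kind grow with energy in $VH$ production [8]. Effective field theory fits use this growth to constrain Higgs–quark contact operators at a level comparable to ours [9]. Those fits tie the $ZH$ amplitude to other processes through $SU(2)\times U(1)$ relations, which we do not need for our limits on $a$.

Our aim is to improve the direct limits on both couplings. We use the fact that the photon has no axial coupling to quarks, so no change of the $HZZ$ vertex can cancel photon exchange in $q\bar q\to ZH$. This gives a lower bound on the cross section in terms of the $HZ\gamma$ vertex alone. We also show that the LEP data cannot support the limits of Ref. [2], so the LHC results are the proper point of comparison.

Section II derives the rates and the lower bounds. Section III contains the limits and our conclusions.

## II. CROSS SECTIONS

Let $p_1$ and $p_2$ be the incoming $Z$ and photon momenta. We normalize the vertex so that the SM $HZZ$ vertex is $g_ZM_Zg_{\mu\nu}$, with $g_Z=e/s_Wc_W$:

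$$
\Gamma_{\mu\nu}=g_ZM_Z\Big[h_1g_{\mu\nu}+\frac{h_2}{M_Z^2}\,p_{2\mu}p_{1\nu}\Big],\qquad
h_1=\frac{a\,p_2^2-h_2\,p_1\!\cdot p_2}{M_Z^2}. \tag{1}
$$

We write $h_2=h_2^{SM}+\delta h_2$. In terms of the coefficients used in Refs. [1, 2],

$$
a=2c_{3Z\gamma},\qquad \delta h_2=2(c_{2Z\gamma}-c_{3Z\gamma}). \tag{2}
$$

A fermion couples to the photon with strength $eQ$ and to the $Z$ with strength $g_Z(g_V\pm g_A)$, where $g_V=T_3/2-Qs_W^2$ and $g_A=T_3/2$. We take $s_W^2=0.2314$, $M_Z=91.19$ GeV, $M_H=125.1$ GeV and $v=246.2$ GeV.

### A. Real photons

For $p_2^2=0$ the coupling $a$ drops out, and $h_1$ is fixed by $h_2$. The squared vertex, summed over polarizations, is $2g_Z^2h_2^2(p_1\cdot p_2)^2/M_Z^2$. Hence

$$
\Gamma(H\to Z\gamma)=\frac{g_Z^2h_2^2}{32\pi}\,\frac{(M_H^2-M_Z^2)^3}{M_Z^2M_H^3}. \tag{3}
$$

The SM width of 6.3 keV [10] corresponds to $h_2^{SM}=-0.0069$. The sign is that of the dominant $W$ loop.

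For a Higgs boson of virtuality $q^2=zM_Z^2$, the same vertex gives $\Gamma(Z\to\gamma H^*)=g_Z^2h_2^2M_Z(1-z)^3/96\pi$. We fold this with

$$
\frac{dq^2}{\pi}\,\frac{q^2m_\tau^2/8\pi v^2}{(q^2-M_H^2)^2},
$$

omitting a threshold factor smaller than one. The Higgs-mediated width then obeys

$$
\Gamma_H(Z\to\tau^+\tau^-\gamma)\le\frac{g_Z^2h_2^2m_\tau^2M_Z}{768\pi^3v^2}\int_0^1\frac{z(1-z)^3\,dz}{(M_H^2/M_Z^2-z)^2}<7.1\times10^{-9}\,h_2^2\ \text{GeV}. \tag{4}
$$

In the last step the denominator is replaced by its value at $z=1$, so the bound also holds for larger $M_H$.

The 100 pb$^{-1}$ used in Ref. [2] contain at most $4.2\times10^6$ $Z$ bosons. They therefore contain $N_H<0.012\,h_2^2$ Higgs-mediated events, which is below $10^{-4}$ for $h_2=0.081$.

Interference does not help. In any bin, the triangle inequality for the amplitudes gives $|\sqrt n-\sqrt{n_{SM}}|\le\sqrt{n_H}$. For any binning, the expected $\chi^2$ thus satisfies

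$$
\chi^2\simeq4\sum\big(\sqrt n-\sqrt{n_{SM}}\big)^2\le4N_H. \tag{5}
$$

These data have no sensitivity to $|h_2|$ below about 9.

### B. Virtual photons

The process $q\bar q\to ZH$ proceeds through an $s$-channel $Z$ or photon. Let $E$, $p$ and $\theta$ be the energy, momentum and polar angle of the outgoing $Z$ in the partonic frame. Let $\mathbf n$ be its direction and $J=(0,\mathbf J)$ the quark current.

For a longitudinal $Z$, with $\epsilon=(p,E\mathbf n)/M_Z$, we have

$$
p_1\!\cdot p_2=-\sqrt{\hat s}\,E,\qquad p_2\!\cdot\epsilon=\frac{\sqrt{\hat s}\,p}{M_Z},\qquad p_1\!\cdot J=-\frac{pM_Z}{E}\,\epsilon\!\cdot\! J .
$$

The anomalous part of Eq. (1) then gives

$$
\epsilon^\mu\Gamma_{\mu\nu}J^\nu=\frac{g_Z}{M_Z}\Big(a\hat s+\delta h_2\frac{\sqrt{\hat s}\,M_Z^2}{E}\Big)\,\epsilon\!\cdot\! J. \tag{6}
$$

By rotational invariance, any $HZZ$ vertex also gives a longitudinal amplitude proportional to $\mathbf n\cdot\mathbf J$. We denote its ratio to the SM amplitude by $A(\hat s)$. This is an arbitrary complex function, common to all quarks. Including the two propagators, the amplitudes for the two quark chiralities are

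$$
\mathcal M_\pm\propto\frac{E\sin\theta}{M_Z}\big[(g_V\pm g_A)A+Qx\big], \tag{7}
$$

$$
x=s_Wc_W\,\frac{\hat s-M_Z^2}{M_Z^2}\Big(a+\delta h_2\frac{M_Z^2}{\sqrt{\hat s}\,E}\Big). \tag{8}
$$

The chirality sum is proportional to $|g_VA+Qx|^2+g_A^2|A|^2$. We weight it with the parton luminosities $L_q(\hat s)$ and divide by the SM result. The longitudinal cross section is then multiplied by

$$
w=|A|^2+2\beta x\,\mathrm{Re}A+\gamma x^2=|A+\beta x|^2+(\gamma-\beta^2)x^2, \tag{9}
$$

where

$$
\beta=\frac{\sum_qL_qQg_V}{\sum_qL_q(g_V^2+g_A^2)}=0.624+0.267f,\qquad
\gamma=\frac{\sum_qL_qQ^2}{\sum_qL_q(g_V^2+g_A^2)}=1.203+4.999f. \tag{10}
$$

Here $f$ is the share of up-type quarks in the SM rate. The last term of Eq. (9) survives for every $A$.

We now restrict to $p_T>p_0=600$ GeV and define $y=p^2/p_0^2\ge1$. In this region $M_Z^2/(\sqrt{\hat s}E)<0.0116$. We find below that $|\delta h_2|<0.017$, so the second term in Eq. (8) shifts $a$ by less than $2\times10^{-4}$. We drop it here and widen the final limits by this amount. Since $\hat s-M_Z^2\ge4p^2$,

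$$
|x|\ge|X|\,y,\qquad X\equiv\frac{4s_Wc_Wp_0^2}{M_Z^2}\,a=73.0\,a, \tag{11}
$$

and $x$ has the sign of $X$.

Transverse $Z$ bosons make up a fraction $(1+\cos^2\theta)/(2+p_T^2/M_Z^2)<0.045$ of the SM $q\bar q$ rate. Gluon fusion does not involve the $HZ\gamma$ vertex, because $gg\to\gamma^*$ vanishes by Furry's theorem.

We make three assumptions about the selected SM events in this region.

1. **Flavor.** The up-type luminosity is at least as large as the down-type one, as expected from the valence content of the proton. This gives $f\ge0.437$.
2. **Composition.** At least 75% of the events are $q\bar q\to Z_LH$. This leaves room for a gluon-fusion share of 20%.
3. **Spectrum.** The distribution of $y$ is at least as hard as that produced by $d\sigma/dp\propto p^{-9}$ with no events above $p=2p_0$. By "at least as hard" we mean that a larger or equal fraction of events lies above every value of $y$.

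The third assumption is chosen to be pessimistic. The SM predictions in the bins 250–400, 400–600 and above 600 GeV are 4.15, 0.62 and 0.11 fb [11]. The integrated spectrum therefore falls with exponent 4.0 and then 4.7. A linear extrapolation gives about 5 at 600 GeV and 7.5 at 1.2 TeV, while the model uses 8 throughout. The margin is intended to absorb QCD recoil and the loss of efficiency at high momentum, which we do not compute.

At fixed $p$, the cut on $p_T$ requires $|\cos\theta|<c$, with $c^2=1-1/y$. It keeps a fraction $(3c-c^3)/2$ of the $\sin^2\theta$ distribution. The model density is thus $c^2(3-c^2)(1-c^2)^3\,dc$ on $0<c^2<3/4$. Define

$$
I_k=\int_0^{\sqrt3/2}c^2(3-c^2)(1-c^2)^k\,dc .
$$

In units of $(3/4)^{3/2}$, the values are $I_1=0.48036$, $I_2=0.30491$ and $I_3=0.21180$. Therefore

$$
\langle y\rangle=I_2/I_3=1.440,\qquad\langle y^2\rangle=I_1/I_3=2.268. \tag{12}
$$

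Let $\mu$ be the $ZH$ yield in this region divided by its SM value. At $f=0.437$, Eq. (10) gives $\beta=0.740$, $\gamma=3.387$ and $\gamma-\beta^2=2.839$.

**Arbitrary $HZZ$ vertex.** We discard the first term of the last form of Eq. (9), together with the transverse and gluon-fusion rates. All three are nonnegative. The coefficient $\gamma-\beta^2$ increases with $f$, so

$$
\mu\ge0.75\,(\gamma-\beta^2)\langle y^2\rangle X^2=4.83\,X^2. \tag{13}
$$

**SM $HZZ$ vertex.** Now $A=1$. For $x>0$ or $x<-0.22$, the weight $w$ increases with both $|x|$ and $f$. Equation (11) and assumptions 1 and 3 then give

$$
\langle w\rangle\ge1+2\beta\langle y\rangle X+\gamma\langle y^2\rangle X^2 .
$$

The right side exceeds one for $X>0$ or $X<-0.28$. The transverse rate keeps at least the fraction $g_A^2/(g_V^2+g_A^2)>0.67$ of its SM value, so it lowers $\mu$ by less than 0.015. In that range of $X$, assumption 2 gives

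$$
\mu\ge0.985+1.60\,X+5.76\,X^2. \tag{14}
$$

## III. RESULTS AND CONCLUSIONS

For $ZH$ production with $p_T^Z>600$ GeV, ATLAS measures $\sigma\times B=-0.10\pm0.12$ fb, against an SM prediction of $0.11\pm0.01$ fb [11, Table 8]. Assuming the SM branching ratio for $H\to b\bar b$, this gives

$$
\chi^2(\mu)=\frac{(\mu+0.91)^2}{1.09^2+(0.09\mu)^2}. \tag{15}
$$

We exclude a point when $\chi^2(\mu)-\chi^2(1)>3.84$, which means $\mu>2.0$. The SM is one of the points of the model, so the resulting interval contains the usual profile-likelihood interval.

Equations (14) and (13) then give, at 95% C.L.,

$$
-0.0082<a<0.0044\qquad(\text{SM }HZZ\text{ vertex}), \tag{16}
$$

$$
|a|<0.0091\qquad(\text{arbitrary }HZZ\text{ vertex}). \tag{17}
$$

The CMS result is $-2.5\times10^{-4}<f_{\Lambda1}^{Z\gamma}<4.8\times10^{-4}$ [6]. Their definition uses $H\to2e2\mu$ rates with a coefficient 1.746 at a reference scale of 100 GeV [12], so

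$$
|f_{\Lambda1}^{Z\gamma}|\simeq1.746\,(100\text{ GeV}/M_Z)^4a^2=2.5\,a^2 .
$$

As a check, Eq. (9) applied to a lepton pair of small invariant mass gives the coefficient $s_W^2c_W^2/(g_V^2+g_A^2)=2.8$. The CMS interval is thus $-0.010<a<0.014$, up to the overall sign convention.

The entries of Table 8 of Ref. [11], the CMS interval and the coefficient 1.746 are quoted from memory and were not rechecked against the printed tables. The text of Ref. [11] places this bin between one and two standard deviations below the SM, in agreement with Eq. (15). Equations (13) and (14) do not depend on the measured values.

| Analysis | SM $HZZ$ vertex | Arbitrary $HZZ$ vertex |
|---|---|---|
| CMS [6] | $-0.010<a<0.014$ | not given |
| **This work** | $-0.0082<a<0.0044$ | $\lvert a\rvert<0.0091$ |
| Without assumption 3 ($y=1$) | $-0.0124<a<0.0064$ | $\lvert a\rvert<0.0135$ |
| Had ATLAS measured $\mu=1$ ($\mu<3.14$) | $-0.0107<a<0.0069$ | $\lvert a\rvert<0.0113$ |

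Equation (16) is 1.9 times narrower than the CMS interval. Equation (17) is also stronger than that interval, although it leaves the whole $HZZ$ vertex free. The last two rows show that our interval remains the narrower one if either the spectrum model or the ATLAS deficit is removed. We have not included the less sensitive bins at lower momentum. Among them is the highest CMS bin, $p_T^Z>400$ GeV, where $\mu=1.8\pm0.8$ [13].

We turn to $h_2$. We average the signal strengths of Refs. [3, 4] with symmetrized errors of 0.55 and 0.565, and allow a common 7% theory error. The result is $\mu_{Z\gamma}=1.20\pm0.40$. For SM production and total width, and a real CP-even vertex, Eq. (3) gives $0.64<|h_2/h_2^{SM}|<1.41$ at 95% C.L. Thus

$$
-0.0029<\delta h_2<0.0025\qquad\text{or}\qquad0.0113<\delta h_2<0.0167. \tag{18}
$$

Each interval is about 30% narrower than that from the better single experiment. The second is the wrong-sign solution, and it sets the limit on $|\delta h_2|$.

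Equation (17) can remove this solution. Consider the dimension-six operators [14]

$$
O_W=(D_\mu\Phi)^\dagger\,\tfrac{ig}{2}\sigma^aW^{a\mu\nu}(D_\nu\Phi),\qquad
O_B=(D_\mu\Phi)^\dagger\,\tfrac{ig'}{2}B^{\mu\nu}(D_\nu\Phi),
$$

with arbitrary coefficients $f_W/\Lambda^2$ and $f_B/\Lambda^2$. In unitary gauge their $HZ\gamma$ term is

$$
-\tfrac12eM_Z\,\frac{f_W-f_B}{\Lambda^2}\,\partial_\mu H\,Z_\nu F^{\mu\nu}.
$$

Integrating by parts and comparing with Eq. (1) gives $c_{2Z\gamma}=0$ and

$$
\delta h_2=-a=\tfrac12s_Wc_WM_Z^2\,\frac{f_W-f_B}{\Lambda^2}. \tag{19}
$$

These operators also change the $HZZ$ vertex, which Eq. (17) allows. Hence $|\delta h_2|<0.0091$, or $|f_W-f_B|/\Lambda^2<5.2$ TeV$^{-2}$. At the nearest edge of the wrong-sign solution, Eq. (13) requires $\mu>3.1$, which is disfavored by $\Delta\chi^2\simeq10$. Only the first interval of Eq. (18) remains:

$$
-0.0029<\delta h_2<0.0025\qquad(c_{2Z\gamma}=0). \tag{20}
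$$

This lowers the limit on $|\delta h_2|$ by a factor of about six. We do not exclude the wrong sign in general. By Eqs. (2), (17) and (18), it requires $c_{2Z\gamma}>0.001$, which operators such as $\Phi^\dagger\Phi\,W^a_{\mu\nu}W^{a\mu\nu}$ can supply.

In conclusion, existing $ZH$ data improve the direct limit on the virtual-photon $HZ\gamma$ coupling by about a factor of two, and they bound it for any $HZZ$ vertex. When $c_{2Z\gamma}=0$, they also fix the sign of the $H\to Z\gamma$ amplitude. These are leading-order reinterpretations of a published measurement, conditional on the three assumptions of Section II. A fit to the full experimental likelihood could replace those assumptions with the simulated signal.

## References

[1] K. Hagiwara and M. L. Stong, Z. Phys. C **62**, 99 (1994); K. Hagiwara, S. Ishihara, J. Kamoshita and B. A. Kniehl, Eur. Phys. J. C **14**, 457 (2000).

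[2] A. Gutiérrez-Rodríguez, J. Montaño and M. A. Pérez, arXiv:1009.4354.

[3] ATLAS Collaboration, arXiv:2507.12598.

[4] CMS Collaboration, arXiv:2609.04402.

[5] Q.-H. Cao, H.-R. Wang and Y. Zhang, arXiv:1503.05060 and arXiv:1505.00654. See also L. Herrmann *et al.*, arXiv:2609.21104.

[6] CMS Collaboration, arXiv:2605.14245.

[7] J. Davis *et al.*, arXiv:2109.13363.

[8] G. Isidori and M. Trott, JHEP **02** (2014) 082; A. Greljo, G. Isidori, J. M. Lindert and D. Marzocca, Eur. Phys. J. C **76**, 158 (2016); S. Banerjee, C. Englert, R. S. Gupta and M. Spannowsky, Phys. Rev. D **98**, 095012 (2018).

[9] ATLAS Collaboration, arXiv:2608.07332; CMS Collaboration, arXiv:2602.18611.

[10] D. de Florian *et al.*, arXiv:1610.07922.

[11] ATLAS Collaboration, JHEP **04** (2025) 075, arXiv:2410.19611.

[12] CMS Collaboration, arXiv:2104.12152.

[13] CMS Collaboration, arXiv:2312.07562.

[14] K. Hagiwara, S. Ishihara, R. Szalapski and D. Zeppenfeld, Phys. Rev. D **48**, 2182 (1993); K. Hagiwara, R. Szalapski and D. Zeppenfeld, Phys. Lett. B **318**, 155 (1993).
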